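# Critical Node Cut is W[1]-hard for treewidth: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermelin, Kaspi, Komusiewicz and Navon proved that Critical Node Cut is W[1]-hard when parameterized by treewidth. We give a short, self-contained reduction from Clique, whose analysis consists of one identity and one application of the Cauchy–Schwarz inequality. The same reduction proves the later strengthenings by Agrawal, Lokshtanov and Mouawad and by Knop, Melissinos and Vasilakis. A small variation shows that, under the Exponential Time Hypothesis (ETH), the exponent of the running time must grow linearly with the treewidth, even on graphs of constant degree.

## 1. Introduction

For a graph $H$, let
$$\operatorname{pairs}(H)=\sum_X |X|(|X|-1),$$
where $X$ ranges over the connected components. This is the number of ordered connected pairs of vertices. **Critical Node Cut (CNC)** asks, given $(H,k,x)$, whether some $C\subseteq V(H)$ satisfies $|C|\le k$ and $\operatorname{pairs}(H-C)\le x$. We call such a set $C$ a *solution*.

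We write tw, pw, fes and $\Delta$ for treewidth, pathwidth, feedback edge set number and maximum degree.

**Theorem 1.** *CNC is W[1]-hard when parameterized by* tw, *and even when parameterized by* $k+\mathrm{pw}+\mathrm{fes}+\Delta$.

### Previous results

CNC can be solved in time $N^{O(\mathrm{tw})}$ on $N$-vertex graphs [1].

Hardness for tw is the main theorem of Hermelin et al. [7]. Their reduction uses connector, selection and validation gadgets, with padding of sizes $n^4$, $n^9$ and $n^{16}$. Its soundness proof takes five lemmas. Agrawal et al. [2] extended the hardness to $k+\mathrm{tw}$.

Knop et al. [9] extended it to $k+\mathrm{pw}+\mathrm{fes}+\Delta$, and theirs is the simplest earlier proof we know. It starts from Restricted Unary Bin Packing, whose hardness is obtained in [6] by modifying the reductions of Jansen et al. [8]. It computes subset sums, assigns three kinds of vertex weights, and joins each pair of bins by a selection path and a balancing path. A sequence of exchange arguments then shows that an optimal cut has the intended form.

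### What is new

Theorem 1 is known, and our contribution is its proof. The only hardness result we use is that Clique, parameterized by the clique size, is W[1]-hard [4]. There are three simplifications.

1. Bin packing and its hardness proof are replaced by the uniqueness of two-digit base-$n$ notation (Lemma 1).
2. A single caterpillar selects a number from a list. Each permitted cut position is marked by one leaf, so no weighted positions or balancing paths are needed. One identity analyses this gadget in both directions (Lemma 2).
3. There are no exchange arguments. One inequality shows that *every* solution has the intended form (Lemma 3).

Sections 2–4 contain the whole proof. Section 5 is an optional addition that proves the following bound, which we have not seen stated elsewhere.

**Theorem 2.** *Theorem 1 holds on graphs of maximum degree at most 17. Unless ETH fails, CNC on such graphs has no algorithm with running time* $g(k+\mathrm{pw}+\mathrm{fes})\,N^{o(\mathrm{pw})}$, *for any computable function* $g$.

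As noted in [9], the construction of [7] also has bounded tree-depth. We make no claim about that parameter.

### Sources of ideas

The row-and-column encoding of Clique is Marx's Grid Tiling technique [10]. Lemma 1 is close in spirit to the Exact Planar Arc Supply problem of Marx and Pilipczuk [11]. Heavy anchors joined by paths, where the position of a cut transfers a number, appear in Enciso et al. [5] and in [6, 9]. Our hubs, which are cliques with pendant paths, are those of [9]. Forcing equal component sizes by convexity is already used in [7].

## 2. Cliques as circulations

Let $(G,\ell)$ be an instance of Clique, where $G$ is a simple graph on $V=\{0,\dots,n-1\}$ and $2\le\ell\le n$.

Define a digraph $D$ with nodes $s_{ij}$ and $t_{ij}$ for $i,j\in\mathbb Z_\ell$. For each $i,j$ it has the following three arcs, and each arc $e$ has a list $A_e$ of permitted values.

| Arc | List |
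|---|---|
| row arc $t_{ij}\to s_{i,j+1}$ | $V$ |
| column arc $t_{ij}\to s_{i+1,j}$ | $\{nv: v\in V\}$ |
| cell arc $s_{ij}\to t_{ij}$ | $\{u+nu:u\in V\}$ if $i=j$; $\ \{u+nv: u,v \text{ adjacent in } G\}$ if $i\ne j$ |

Thus $D$ has $h=2\ell^2$ nodes and $k=3\ell^2$ arcs, and every node is incident with exactly three arcs. Put $L=n^2$. All lists lie in $\{0,\dots,L-1\}$.

A *list circulation* is a choice of $f(e)\in A_e$ for every arc $e$ such that inflow equals outflow at every node.

**Lemma 1.** *$G$ has a clique of size $\ell$ if and only if $D$ has a list circulation.*

*Proof.* Given a clique $\{u_i:i\in\mathbb Z_\ell\}$, put $u_i$ on the row arcs of row $i$, put $nu_j$ on the column arcs of column $j$, and put $u_i+nu_j$ on the cell arc $(i,j)$. This is a list circulation.

Conversely, take a list circulation, and suppose that the cell arc $(i,j)$ carries $u+nv$ with $u,v\in V$. Base-$n$ notation is unique. So conservation at $s_{ij}$ and $t_{ij}$ forces both incident row arcs to carry $u$, and both incident column arcs to carry $nv$. Hence all row arcs of row $i$ carry one value $u_i$, all column arcs of column $j$ carry one value $nv_j$, and the cell arc $(i,j)$ carries $u_i+nv_j$. The diagonal lists give $u_i=v_i$. The other cell lists then say that $u_i$ and $u_j$ are adjacent whenever $i\ne j$. ∎

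## 3. The construction

Put
$$c=18h,\qquad T=(c+6)L,\qquad x=hT(T-1).$$
The deletion budget is $k$, the number of arcs of $D$. The graph $H$ consists of hubs and links.

**Hubs.** For each node $y$ of $D$, take $c$ disjoint paths with $L$ vertices each, called *legs*. Make their first vertices into a clique $K_y$, called the *core* of the hub.

**Links.** For each arc $e=(y,z)$, take $4L+2$ new vertices in the order
$$p_{-L},\,q_{-L},\ p_{-L+1},\,q_{-L+1},\ \dots,\ p_L,\,q_L .$$
For each $a\in A_e$, take $q_a$ out of this sequence and attach it to $p_a$ as a leaf. Join the remaining vertices, in order, into a path called the *spine*. Finally, join $p_{-L}$ to all of $K_y$, and $q_L$ to all of $K_z$.

Near a permitted value $a$, with $a\pm1$ not permitted, a link looks like this:

```
                               q(a)
                                |
K_y ... -- p(a-1) -- q(a-1) -- p(a) -- p(a+1) -- q(a+1) -- ... K_z
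```

Since $4k=6h$, we have
$$|V(H)|=hcL+k(4L+2)=hT+2k. \tag{1}$$

## 4. Proof of Theorem 1

A *transversal* is a set that consists of exactly one vertex from each of the $k$ spines.

**Lemma 2.** *Some transversal is a solution if and only if $D$ has a list circulation.*

*Proof.* Let $C$ be a transversal, and let $b\le k$ be the number of its vertices that carry a leaf. Then $H-C$ consists of $b$ isolated leaves and $h$ further components $X_y$, one containing each hub.

Write $|X_y|=T+\delta_y$. By (1), $\sum_y\delta_y=k-b$. Therefore
$$\operatorname{pairs}(H-C)=\sum_y (T+\delta_y)(T+\delta_y-1)=x+(2T-1)(k-b)+\sum_y\delta_y^2 .$$
So $C$ is a solution if and only if $b=k$ and every $\delta_y$ is zero.

The condition $b=k$ says that, on the spine of each arc $e$, the deleted vertex is $p_{f(e)}$ for some $f(e)\in A_e$. In that case the link contributes $2(L+f(e))$ vertices to the component of its tail, and $2(L-f(e))$ to the component of its head. Each node meets three arcs, so
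$$|X_y|=cL+6L+2\Big(\sum_{e\text{ leaving }y}f(e)-\sum_{e\text{ entering }y}f(e)\Big).$$
Since $cL+6L=T$, the condition $\delta_y=0$ is exactly conservation of $f$ at $y$. ∎

Call a component of $H-C$ *main* if it contains a core vertex.

**Lemma 3.** *If $C$ is a solution, then (a) $H-C$ has at least $h$ main components, and (b) $C$ is a transversal.*

*Proof.* (a) Suppose there are at most $h-1$ main components, with sizes $m_1,m_2,\dots$. At most $k=3h/2$ legs meet $C$, and every other leg lies in a main component. Hence
$$\sum_i(m_i-1)\ \ge\ (hc-k)L-h\ \ge\ h(c-3)L\ =\ hT-9hL\ \ge\ \big(h-\tfrac12\big)T,$$
where the last step uses $T\ge 18hL$. By Cauchy–Schwarz,
$$\operatorname{pairs}(H-C)\ \ge\ \sum_i(m_i-1)^2\ \ge\ \frac{(h-\frac12)^2}{h-1}\,T^2\ >\ hT^2\ >\ x,$$
a contradiction.

(b) Since $c>k$, each of the $h$ sets $K_y\setminus C$ is a nonempty clique. By (a), these cliques lie in distinct components. A spine that avoids $C$ would connect two of them, so every spine meets $C$. The $k$ spines are disjoint and $|C|\le k$, so $C$ is a transversal. ∎

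By Lemmas 1–3, $G$ has a clique of size $\ell$ if and only if $(H,k,x)$ has a solution. The graph $H$ has $O(\ell^4n^2)$ vertices and can be built in polynomial time.

It remains to bound the parameters. Deleting the $hc$ core vertices leaves disjoint paths and caterpillars, which have pathwidth at most 1. Thus
$$\mathrm{tw}(H)\le \mathrm{pw}(H)\le hc+1=72\ell^4+1 .$$
Also $k=3\ell^2$ and $\Delta(H)\le c+3$. The at most $hc(c+3)$ edges that meet a core form a feedback edge set. All these bounds depend only on $\ell$, which proves Theorem 1. ∎

## 5. Constant degree and a tight lower bound

To prove Theorem 2, we pass to a spanning subgraph $H'$ of $H$. Number the vertices of each core $1,\dots,c$, and keep only the core edges whose ends differ by at most 7. Call the first seven vertices of a core its *ports*. Join each spine end only to the ports of its core. The numbers $k$ and $x$ are unchanged.

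A port has degree at most $13+1+3=17$, and every other vertex has degree at most 15. Clearly $\mathrm{fes}(H')\le\mathrm{fes}(H)$.

**Correctness.** Each hub is still connected and attached to its three links, so the proofs of Lemma 2 and Lemma 3(a) apply unchanged. Only Lemma 3(b) needs a new argument.

Suppose that a solution $C$ avoids exactly $r\ge1$ spines. Then at most $r$ vertices of $C$ lie in cores. Two successive surviving vertices of a core are adjacent unless at least seven deleted vertices lie between them. So the $h$ cores break into at most $h+r/7$ connected pieces in total.

Call a node *damaged* if its core contains at least seven vertices of $C$. At most $r/7$ nodes are damaged. The core of an undamaged node stays in one piece and keeps a port.

At least $r-3r/7=4r/7$ of the avoided spines belong to arcs with both ends undamaged. Each such spine connects the two corresponding pieces. These arcs form a loopless graph of maximum degree at most 3. A spanning forest of that graph contains at least a third of its edges, because a component with $m\ge2$ nodes has at most $3m/2\le3(m-1)$ edges. The number of main components is therefore at most
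$$h+\frac r7-\frac{4r}{21}<h,$$
contradicting Lemma 3(a). So every spine meets $C$, and $C$ is a transversal.

**Pathwidth.** Let $R_i$ be the set of the $14\ell$ ports of the nodes $s_{ij},t_{ij}$ with $j\in\mathbb Z_\ell$. Consider the sequence of bags
$$B_i=R_0\cup R_i\cup R_{i+1}\qquad(i=0,\dots,\ell-1),$$
where $R_\ell=R_0$. This is a path decomposition of the subgraph induced by the ports.

After all ports are deleted, each remaining component is a link or part of a hub. Its neighbourhood therefore lies in some $B_i$. It also has pathwidth at most 9: a link is a caterpillar, and for a hub we use bags of eight consecutive core vertices together with two consecutive vertices of a leg.

For each such component, insert its path decomposition directly after a suitable $B_i$, adding $B_i$ to each inserted bag. This gives $\mathrm{pw}(H')\le42\ell+9$.

**Conclusion.** We have proved W[1]-hardness on graphs of maximum degree at most 17. Moreover, $|V(H')|=n^{O(1)}$ and $\mathrm{pw}(H')=O(\ell)$. An algorithm as in Theorem 2 would thus solve Clique in time $g'(\ell)\,n^{o(\ell)}$ for some computable $g'$. Chen et al. [3] proved that no such algorithm exists unless ETH fails. ∎

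In particular, under ETH the exponent in the $N^{O(\mathrm{tw})}$ algorithm of [1] is optimal up to a constant factor.

## References

1. B. Addis, M. Di Summa, A. Grosso. Identifying critical nodes in undirected graphs: complexity results and polynomial algorithms for the case of bounded treewidth. *Discrete Applied Mathematics* 161 (2013).
2. A. Agrawal, D. Lokshtanov, A. E. Mouawad. Critical node cut parameterized by treewidth and solution size is W[1]-hard. *WG 2017*.
3. J. Chen, X. Huang, I. A. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *Journal of Computer and System Sciences* 72 (2006).
4. R. G. Downey, M. R. Fellows. Fixed-parameter tractability and completeness II: on completeness for W[1]. *Theoretical Computer Science* 141 (1995).
5. R. Enciso, M. R. Fellows, J. Guo, I. Kanj, F. Rosamond, O. Suchý. What makes Equitable Connected Partition easy. *IWPEC 2009*.
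6. T. Hanaka, M. Lampis, M. Vasilakis, K. Yoshiwatari. Parameterized vertex integrity revisited. *MFCS 2024*. arXiv:2402.09971.
7. D. Hermelin, M. Kaspi, C. Komusiewicz, B. Navon. Parameterized complexity of critical node cuts. *IPEC 2015*; *Theoretical Computer Science* 651 (2016). arXiv:1503.06321.
8. K. Jansen, S. Kratsch, D. Marx, I. Schlotter. Bin packing with fixed number of bins revisited. *Journal of Computer and System Sciences* 79 (2013).
9. D. Knop, N. Melissinos, M. Vasilakis. Parameterized Critical Node Cut revisited. *SWAT 2026*, LIPIcs 370, article 25. arXiv:2506.23363.
10. D. Marx. On the optimality of planar and geometric approximation schemes. *FOCS 2007*.
11. D. Marx, M. Pilipczuk. Everything you always wanted to know about the parameterized complexity of Subgraph Isomorphism (but were afraid to ask). *STACS 2014*. arXiv:1307.2187.
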